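\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathrsfs,enumitem,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\setlist[enumerate]{label=\textup{(\roman*)}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\Gm}{\mathbf{G}_m}
\newcommand{\un}{\mathbf{1}}
\newcommand{\vb}[1]{\langle #1\rangle}
\newcommand{\quo}[1]{{}^\circ{#1}}
\newcommand{\sB}{\mathscr{B}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\sG}{\mathscr{G}}
\newcommand{\sJ}{\mathscr{J}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\sP}{\mathscr{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\id}{\mathrm{id}}
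\newcommand{\ev}{\mathrm{ev}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\Aff}{\mathrm{Aff}}
\newcommand{\Vect}{\mathrm{Vect}}
\DeclareMathOperator{\FT}{FT}
\DeclareMathOperator{\DVect}{DVect}
\DeclareMathOperator{\Triv}{Triv}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Fib}{Fib}
\DeclareMathOperator{\Cofib}{Cofib}
\DeclareMathOperator{\Spec}{Spec}

\title{Derived Fourier duality and the $J$-homomorphism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The homogeneous Fourier transform on a derived vector bundle is involutive up to an invertible object. We identify this object canonically with a Thom twist, for every topological weave and over every derived Artin stack. We then show that the transform is an isomorphism of functors on linear correspondences, twisted by the $J$-homomorphism, and that it exchanges Gysin maps with forgetting supports. No orientation, t-structure or global presentation is assumed.
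\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Let $E$ be a derived vector bundle, that is, the total space of a perfect complex, on a derived Artin stack $S$. Building on work of Laumon \cite{La}, Khan \cite{Kh} defined a Fourier transform
\[ \FT_E:\D^{\Gm}(E)\to\D^{\Gm}(E^\vee) \]
for any topological weave $\D$ (see also \cite[\S8]{FK}). His main theorem says that $\FT_{E^\vee}\circ\FT_E$ is tensor product with some invertible object $\sL^E$. Whether $\sL^E$ is the Thom twist of $-E^\vee$ is left open in \cite[\S1.7]{Kh}.

The answer is positive when $E$ has nonpositive amplitude. Khan also sketches an identification when $E$ is globally a complex of vector bundles, and when $\D$ is oriented and has a t-structure with discrete unit. For the Artin--Schreier kernel the twist was identified by Feng--Yun--Zhang \cite{FYZ} for $\ell$-adic sheaves and by Zhou \cite{Zh} for rational \'etale motives. Over a general base these arguments glue local isomorphisms, using that the unit has no higher automorphisms. That property fails for motivic spectra and for algebraic cobordism.

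In this paper we answer the question in full (Theorem~\ref{thm:twist}). There is always a canonical isomorphism
\[ \FT_{E^\vee}\circ\FT_E\simeq(-)\vb{-E^\vee}, \]
where $E^\vee$ carries the action contragredient to scaling on $E$. Moreover the known isomorphism in nonpositive amplitude has exactly one natural extension to all $E$. No gluing is involved. We show that the stack of complexes of nonpositive amplitude is $\A^1$-equivalent to the stack of all perfect complexes, and extend along this equivalence.

The same method shows that Fourier duality is fully functorial. The transforms $\FT_E$ form an isomorphism of functors on the $\infty$-category of correspondences of derived vector bundles, once one side is twisted by the $J$-homomorphism (Theorem~\ref{thm:corr}). In particular they respect proper base change. They also exchange Gysin maps with forgetting supports (Theorem~\ref{thm:gysin}). For the Artin--Schreier kernel, these two compatibilities are proved in \cite[\S A.4, \S6.4]{FYZ} and \cite{Zh} for globally presented morphisms. Corollary~\ref{cor:psi} gives them for that kernel with no such hypothesis. Our exchange isomorphisms are constructed afresh, and we do not compare them with the earlier ones.

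Several ingredients come from elsewhere. Blanc \cite[\S4.3]{Bl} related the stack of perfect complexes to K-theory by splitting extensions up to $\A^1$-homotopy. Our bounded version combines this idea with the contractibility of infinite Stiefel varieties \cite{MV}. The sheaf $\Psi$ below is the kernel studied by Wang \cite{Wa}. The exponential sheaves of Sect.~\ref{sec:exp} follow \cite{GP}, and Lemma~\ref{lem:kappa} is a form of Gaitsgory's Kirillov model. Coherent covariant functoriality for ordinary vector bundles appears in \cite[\S3]{CHS}, and correspondences twisted by K-theory classes are studied in \cite{Fi}.

\subsection*{Outline}
The results are stated in Sect.~\ref{sec:main}. Sect.~\ref{sec:rigid} treats the stack of perfect complexes, and Sect.~\ref{sec:twist} identifies the twist. Sect.~\ref{sec:exp} rewrites the transform with a multiplicative kernel, which is used in Sects.~\ref{sec:corr} and \ref{sec:gysin} to prove functoriality. Appendix~\ref{sec:classes} contains a uniqueness lemma for characteristic classes.

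\subsection*{Conventions and notation}

\subsubsection*{Sheaves}
We follow \cite{Kh}. Fix a commutative ring $k$ and a topological weave $\D$ over $k$. A \emph{stack} is a derived Artin stack on which $\D$ is defined (Nis-Artin if $\D$ lacks \'etale descent), and $\Aff$ is the category of affine ones. Thus $\D$ is a \emph{three-functor formalism}, i.e.\ a lax symmetric monoidal functor on correspondences, and it has adjoints, localization and homotopy invariance. In Sects.~\ref{sec:corr} and \ref{sec:gysin} we read derived invariance as saying that this functor factors through classical truncation, as it does in the standard examples.

By descent, $\D(X)$ is the limit of the $\D(T)$ over all affine $T\to X$. We use this formula to define $\D$ on arbitrary presheaves on $\Aff$.

\subsubsection*{Derived vector bundles}
We identify $E\in\DVect(S)$ with its perfect complex of sections. Amplitudes are finite and homological, and $E\ge0$, $E\le0$ refer to amplitude. The projection $\pi_E$ is smooth if $E\ge0$, and the zero section $0_E$ is a closed immersion if $E\le0$. Put $\quo{E}=[E/\Gm]$ and $\quo{S}=S\times B\Gm$. A point of $\quo{E}$ is a line bundle $L$ with a map $L\to E$. We write $E(1)$ for $\quo{E}$ regarded as a derived vector bundle on $\quo{S}$.

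The \emph{contraction lemma} \cite[Cor.~A.2]{Kh} says that on equivariant sheaves $0_E^!\simeq\pi_{E,!}$, and that $\pi_E^*$ and $0_{E,!}$ are fully faithful. Forgetting equivariance, $\pi_E^*$ and $0_{E,!}$ are also fully faithful on $\D(S)$.

A morphism of presheaves is \emph{linear} if it is a finite composite of projections of derived vector bundles. Inverse image along a linear morphism is fully faithful. A \emph{natural} family of isomorphisms is one that is compatible with base change up to homotopy.

\subsubsection*{Thom twists}
The $J$-homomorphism $K(S)\to\Pic(\D(S))$, $E\mapsto\un\vb{E}$, is a map of presheaves of $E_\infty$-groups \cite[\S16.2]{BH}. For affine $S$, the space $K(S)$ is the group completion of the groupoid $\Vect(S)$ of vector bundles (see \cite{HS}). So $J$ is determined by its restriction to $\Vect$. There it is the inverse of $V\mapsto\pi_{V,!}\un$, which is symmetric monoidal by the K\"unneth formula. For $E\ge0$, Poincar\'e duality gives the \emph{trace} $\pi_{E,!}\un\simeq\un\vb{-E}$. It is natural and compatible with direct sums.

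\section{Statements}\label{sec:main}

\subsection{The transform}
Let $\sJ\in\D(\quo{\A^1})$ be the $*$-direct image of the unit from the open point. With $\ev:\quo{E^\vee}\times_S\quo{E}\to\quo{\A^1}$ the pairing, one sets
\[ \FT_E(\sF)=\pr_{1,!}(\pr_2^*\sF\otimes\ev^*\sJ)[-1],\qquad \sL^E=\pi_{E,!}\FT_{E^\vee}(\un)\in\D(\quo{S}). \]
By \cite[Lem.~1.5, Thm.~1.7, Prop.~1.27]{Kh}, $\sL^E$ is invertible and
\begin{equation}\label{eq:khan}
\FT_{E^\vee}(\un)\simeq0_{E,!}\sL^E,\qquad \FT_{E^\vee}\FT_E\simeq(-)\otimes\sL^E .
\end{equation}

Let $\Psi\in\D(\A^1)$ be the $*$-direct image of the unit from $\A^1\smallsetminus\{1\}$. Then $0^*\Psi\simeq\un$ and $\pi_{\A^1,!}\Psi\simeq0$. By \cite[Prop.~B.1]{Kh}, the formation of $\sJ$ commutes with base change, and
\begin{equation}\label{eq:J}
\sJ\simeq u_!\Psi[1],\qquad \pi_{\quo{\A^1},!}\sJ\simeq0,\qquad 0^*\sJ\simeq q_!\un[1].
\end{equation}
Here $u:\A^1\to\quo{\A^1}$ and $q:\Spec k\to B\Gm$ are the quotient maps, and $\pi_{\quo{\A^1}}$ is the projection to $B\Gm$.

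\subsection{Identification of the twist}
Using the pairing $\ev:E\times_SE^\vee\to\A^1$, define
\[ \sG(E)=\pi_{E\oplus E^\vee,!}\,\ev^*\Psi\in\D(S). \]
If $E\le0$, restriction to the closed substack $0\times E^\vee$ followed by the trace gives a morphism $\rho_E:\sG(E)\to\un\vb{-E^\vee}$.

\begin{thm}\label{thm:twist}
Let $\D$ be any topological weave.
\begin{enumerate}
\item There is a unique natural family of isomorphisms $\theta_E:\sG(E)\to\un\vb{-E^\vee}$, defined for all stacks $S$ and all $E\in\DVect(S)$, with $\theta_E=\rho_E$ for $E\le0$.
\item There is a natural isomorphism $\sL^E\simeq\sG(E(1))$. Hence
\[ \sL^E\simeq\un\vb{-E(1)^\vee},\qquad \FT_{E^\vee}\FT_E\simeq(-)\vb{-E(1)^\vee}. \]
\item Any natural family of isomorphisms $\sL^E\simeq\un\vb{-E(1)^\vee}$ given for $E\le0$, such as that of \cite[Prop.~1.23]{Kh}, extends uniquely to a natural family for all $E$.
\end{enumerate}
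\end{thm}

See Sect.~\ref{sec:twist}. When $\D$ is oriented and $E$ has rank $r$, the twist is $(-r)[-2r]$. We also obtain the Fourier isomorphism in Borel--Moore homology \cite[Thm.~1.32]{Kh} with no hypothesis on $\D$; the equivariant form is the case of $E(1)$.

\begin{cor}\label{cor:BM}
There is a canonical isomorphism of endofunctors of $\D(S)$
\[ \pi_{E,*}\pi_E^!\simeq\pi_{E^\vee[-1],*}\pi_{E^\vee[-1]}^!(-)\vb{E}. \]
\end{cor}

\subsection{The sign}
Swapping the factors gives $\sigma:\sG(E)\simeq\sG(E^\vee)$, and therefore
\[ \delta_E=\theta_{E^\vee}\circ\sigma\circ\theta_E^{-1}:\un\vb{-E^\vee}\simeq\un\vb{-E}. \]
For vector bundles an isomorphism of this kind is due to R\"ondigs \cite{Ro}. The following computes the sign discussed in \cite[\S1.7]{Kh}.

\begin{prop}\label{prop:sign}
Suppose $\D$ is oriented, so that $\delta_E$ corresponds to a unit $\varepsilon(E)\in\pi_0\Aut(\un_S)$. Let $\chi(x)$ be the inverse series of the formal group law and $h(x)=\chi(x)/x$. Then $\varepsilon$ is the only natural family of units with
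\[ \varepsilon(0)=1,\qquad \varepsilon(E\oplus L)=\varepsilon(E)\,h(c_1(L)) \]
for all line bundles $L$. For the additive group law, $\varepsilon(E)=(-1)^{\operatorname{rk}E}$.
\end{prop}

See Subsect.~\ref{ssec:sign}.

\subsection{Functoriality in correspondences}
Let $\cC(S)$ be the $\infty$-category of spans in $\DVect(S)$, symmetric monoidal under $\oplus$. For a span
\[ s=(E_0\xleftarrow{f}M\xrightarrow{g}E_1) \]
put $T_f=\Fib(f)$. The category $\cC(S)$ is the $Q$-construction, so its realization is $BK(S)$ \cite{BR}. Here the inclusion $\DVect(S)^\simeq=\End_{\cC(S)}(0)\to K(S)$ is the canonical map. Delooping $E\mapsto\un\vb{E(1)}$ gives a symmetric monoidal functor
\[ \tau:\cC(S)\to B\Pic(\D(\quo{S})). \]
We trivialize it on the contractible subcategory of spans with $f$ invertible. Then $\tau(s)=\un\vb{T_f(1)}$, and composition is given by additivity in the triangle of fibres.

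Duality acts on $\cC(S)$, sending $s$ to the span with apex $E_0^\vee\times_{M^\vee}E_1^\vee$. Twisting $E\mapsto\D(\quo{E})$ by $\tau$, or composing it with duality, we get two functors $\cC(S)\to\mathrm{Cat}_\infty$:
\begin{align*}
\D^\tau(E)&=\D(\quo{E}), & \D^\tau(s)&=g_!f^*(-)\vb{T_f(1)},\\
\D^\vee(E)&=\D(\quo{E^\vee}), & \D^\vee(s)&=g^{\vee,*}f^\vee_!.
\end{align*}

\begin{thm}\label{thm:corr}
For every stack $S$ there is an isomorphism of functors $\D^\tau\simeq\D^\vee$ whose component at $E$ is $\FT_E$.
\end{thm}

See Sect.~\ref{sec:corr}. In particular there are isomorphisms
\[ \FT\circ\,g_!\simeq g^{\vee,*}\circ\FT,\qquad \FT\circ f^*\vb{T_f(1)}\simeq f^\vee_!\circ\FT, \]
coherently compatible with composition. They carry the base change isomorphism of any cartesian square in $\DVect(S)$ to that of the dual square.

\subsection{Gysin maps}
Let $\phi:E'\to E$ be quasi-smooth, which means that its cofibre $d:E\to N$ has $N\ge0$. The triangle $T_\phi\to0\to N$ identifies $\vb{T_\phi}$ with $\vb{-N}$. By the contraction lemma there is a unique morphism $\gamma_N:0_{N,!}\un\vb{-N(1)}\to\un$ on $\quo{N}$ such that $\pi_{N,!}\gamma_N$ is inverse to the trace. Tensoring with $d^*\gamma_N$ gives
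\[ t:\phi_!\phi^*(-)\vb{-N(1)}\to\id . \]
Since Gysin maps are compatible with base change and composition \cite[\S3]{KhV}, $t$ is the adjoint of the Gysin map of $\phi$.

The dual morphism $\phi^\vee$ is affine. Restriction to its closed diagonal gives $r:\phi^{\vee,*}\phi^\vee_!\to\id$, the adjoint of the map $\phi^\vee_!\to\phi^\vee_*$ that forgets supports.

\begin{thm}\label{thm:gysin}
The isomorphism $\FT_E\,\phi_!\phi^*\vb{-N(1)}\simeq\phi^{\vee,*}\phi^\vee_!\FT_E$ of Theorem~\ref{thm:corr} identifies $t$ with $r$.
\end{thm}

See Sect.~\ref{sec:gysin}.

\subsection{Other kernels}
Let $\psi:\mathbf{G}_a\to\Pic(\D)$ be a map of presheaves of $E_\infty$-groups. View it as an object of $\D(\A^1)$ and assume $\pi_{\A^1,!}\psi\simeq0$. The Artin--Schreier sheaves and motives are examples. Let $\FT^\psi_E:\D(E)\to\D(E^\vee)$ be the $!$-transform with kernel $\ev^*\psi$.

\begin{cor}\label{cor:psi}
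We have $\FT^\psi_{E^\vee}\FT^\psi_E\simeq[-1]^*(-)\vb{-E}$. Theorems~\ref{thm:corr} and \ref{thm:gysin} hold for $\FT^\psi$, with non-equivariant sheaves and twists.
\end{cor}

See Subsect.~\ref{ssec:psi}.

\section{Rigidity of the stack of perfect complexes}\label{sec:rigid}

\subsection{Extension along $\A^1$-equivalences}
A morphism of presheaves on $\Aff$ is an \emph{$\A^1$-equivalence} if it is inverted by $\Map(-,F)$ for every $\A^1$-invariant presheaf $F$. No sheafification is performed. These morphisms are closed under colimits and under products with a presheaf, and they include $\A^1$-homotopy equivalences. A morphism is an $\A^1$-equivalence if all its base changes to affines are. In particular, linear morphisms are $\A^1$-equivalences.

Let $\Triv(X)\subseteq\D(X)$ be the full subcategory of objects whose inverse image to every affine $T\to X$ is isomorphic to $\un_T$.

\begin{lem}\label{lem:triv}
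An $\A^1$-equivalence $Y\to X$ induces an equivalence $\Triv(X)\to\Triv(Y)$.
\end{lem}
\begin{proof}
For affine $T$, the functor $\Triv(T)\to\Triv(T\times\A^1)$ is fully faithful by homotopy invariance. It is essentially surjective because its target has one isomorphism class. So $\Triv$ is an $\A^1$-invariant presheaf on $\Aff$, and $\Triv(X)=\varprojlim_{T\to X}\Triv(T)$.
\end{proof}

\subsection{Changing the amplitude}
Let $\cM$ be the presheaf of perfect complexes, and $\cM^{[a,b]}$ the subpresheaf of those with amplitude in $[a,b]$. For any $P$, the cofibre of multiplication by the coordinate of $\A^1$ gives an $\A^1$-homotopy
\begin{equation}\label{eq:cancel}
P\oplus P[1]\sim0 .
\end{equation}

\begin{prop}\label{prop:res}
If $a\le a'<b'\le b$, then $\cM^{[a',b']}\to\cM^{[a,b]}$ is an $\A^1$-equivalence.
\end{prop}
\begin{proof}
By shifts, duality and induction, it suffices to treat $\cM^{[1,b]}\to\cM^{[0,b]}$ for $b\ge2$. For any $b\ge1$, let $Z_n$ be the presheaf of pairs $(P,v:\cO^n\to P)$, with $P\in\cM^{[0,b]}$ and $v$ surjective on $\pi_0$. Extension by zero gives maps $Z_n\to Z_{n+1}$; let $Z_\infty$ be the colimit. Note that $Z_0=\cM^{[1,b]}$.

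\emph{Step 1: $Z_\infty\to\cM^{[0,b]}$ is an $\A^1$-equivalence.} Fix $P$ over an affine $T$, and let $U_n\to T$ be the base change of $Z_n$. Choose a surjection $v_0:\cO^m\to P$ over $T$. The transition map $U_n\to U_{n+m}$ is $v\mapsto(v,0)$. With $x$ the coordinate of $\A^1$, the homotopies $(v,xv_0)$ and $(xv,v_0)$ over $T$ join it to the constant map $(0,v_0)$. So after $\A^1$-localization it factors as $U_n\to T\to U_{n+m}$, the second map being a section. The colimit is therefore that of the constant tower $T$.

\emph{Step 2.} Sending $(P,v)$ to $C=\Cofib(v)$ and its boundary map identifies $Z_n$ with the presheaf of pairs $(C,\,C\to\cO^n[1])$, where $C\in\cM^{[1,b]}$. Thus $Z_n\to\cM^{[1,b]}$ is linear, and $Z_n\to Z_{n+1}$ covers the map $C\mapsto C\oplus\cO[1]$. If $b\ge2$, this map has the $\A^1$-homotopy inverse $C\mapsto C\oplus\cO[2]$, by \eqref{eq:cancel}. Hence $Z_0\to Z_\infty$ is an $\A^1$-equivalence, and we conclude by Step 1.
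\end{proof}

Each $\cM^{[a,b]}$ is an Artin stack locally of finite presentation \cite{TV}. It is Nis-Artin by induction on $b-a$, because the maps $Z_n\to\cM^{[0,b]}$ are smooth and jointly surjective on affine points.

\section{Proof of Theorem~\ref{thm:twist} and its consequences}\label{sec:twist}

\subsection{The twist over an affine base}
The formation of $\sG(E)$ commutes with base change.

\begin{lem}\label{lem:red}
Let $E'\to E\to N$ be an exact triangle with $N\le0$. Restriction to the closed substack $E'\times_SE^\vee$ induces a natural isomorphism
\[ \rho:\sG(E)\simeq\sG(E')\vb{-N^\vee}. \]
In particular, $\rho_E$ is invertible for $E\le0$.
\end{lem}
\begin{proof}
On $E'\times_SE^\vee$ the pairing is pulled back from $E'\times_SE'^\vee$. The map $E^\vee\to E'^\vee$ is a torsor under $N^\vee\ge0$, and is trivial over affines. So its $!$-direct image of the unit is $\un\vb{-N^\vee}$, by Poincar\'e duality and homotopy invariance. The projection formula now gives $\rho$.

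By localization, it remains to see that the $!$-direct image of $\ev^*\Psi$ along $E\times_SE^\vee\to E$ vanishes on $E\smallsetminus E'$. Test this on an affine $T\to E\smallsetminus E'$, given by a section $x$ of $E_T$. The image of $x$ in $N_T$ avoids the zero section. Since $N_T^\vee$ is connective, this means that the composite $N_T^\vee\to E_T^\vee\xrightarrow{x}\cO_T$ is surjective on $\pi_0$. Hence $E^\vee_T\simeq F\times\A^1$ for some $F\in\DVect(T)$, with $x$ the second projection. By the K\"unneth formula, the direct image is $\pi_{F,!}\un\otimes\pi_{\A^1,!}\Psi\simeq0$.
\end{proof}

\begin{lem}\label{lem:aff}
For every $E\in\DVect(S)$, the object $\sG(E)\vb{E^\vee}$ lies in $\Triv(S)$.
\end{lem}
\begin{proof}
We may take $S$ affine. For a vector bundle $V$, the maps $\rho_V$, $\sigma$ and $\rho_{V^\vee}$ give $\un\vb{V}\simeq\un\vb{V^\vee}$. Since vector bundles generate $K_0(S)$, we get $\un\vb{P}\simeq\un\vb{P^\vee}$ for every perfect complex $P$.

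Truncating a presentation of $E$ gives a triangle $E\to E_+\to E_-$ with $E_+\ge0$ and $E_-\le0$. Lemma~\ref{lem:red}, applied to this triangle and to $E_+^\vee\le0$, yields
\[ \sG(E)\vb{-E_-^\vee}\simeq\sG(E_+)\simeq\sG(E_+^\vee)\simeq\un\vb{-E_+}\simeq\un\vb{-E_+^\vee}. \]
Thus $\sG(E)\simeq\un\vb{-E^\vee}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:twist}}
(i) Let $a<0\le b$, and let $E$ be the universal complex on $\cM^{[a,b]}$. The object $\sG(E)\vb{E^\vee}$ lies in $\Triv(\cM^{[a,b]})$ by Lemma~\ref{lem:aff}, and $\rho_E$ trivializes it over $\cM^{[a,0]}$. By Proposition~\ref{prop:res} and Lemma~\ref{lem:triv}, the space of extensions of this trivialization to $\cM^{[a,b]}$ is contractible. By uniqueness, the extensions are compatible as $[a,b]$ grows. For general $(S,E)$, define $\theta_E$ by inverse image along the classifying map. A natural family is determined by its values on the universal complexes, so $\theta$ is unique.

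(ii) By \eqref{eq:J}, $\sL^E$ is the $!$-direct image of $\ev^*u_!\Psi$ along $\quo{E^\vee}\times_S\quo{E}\to\quo{E}\to\quo{S}$. The base change of $u$ along $\ev$ classifies maps $L'\to E^\vee$ and $L\to E$ together with a trivialization of $L\otimes L'$. This is the stack $E(1)\times_{\quo{S}}E(1)^\vee$, and its map to $\A^1$ is the pairing. The base change formula gives $\sL^E\simeq\sG(E(1))$. Now apply (i) and \eqref{eq:khan}.

(iii) By (ii), $\sL^E\vb{E(1)^\vee}$ lies in $\Triv(\quo{S})$. Repeat the proof of (i) with the $\A^1$-equivalence $\cM^{[a,0]}\times B\Gm\to\cM^{[a,b]}\times B\Gm$. \qed

\subsection{Proof of Corollary~\ref{cor:BM}}
Restrict $\FT_E(\un)\simeq0_{E^\vee,!}\sL^{E^\vee}$ to the zero section and forget equivariance. The left side becomes $\pi_{E,!}\un$, by \eqref{eq:J}. The self-intersection of $0_{E^\vee}$ is $E^\vee[-1]$, so by Theorem~\ref{thm:twist} the right side becomes $\pi_{E^\vee[-1],!}\un\vb{-E}$. Now use $\underline{\Hom}(\pi_!\un,-)\simeq\pi_*\pi^!$. \qed

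\subsection{Proof of Proposition~\ref{prop:sign}}\label{ssec:sign}
Let $L$ be a line bundle, and take $\rho$ for the triangle $E\to E\oplus L\to L$. We claim that
\[ \theta_{E\oplus L}=\theta_E\vb{-L^\vee}\circ\rho . \]
Over $\cM^{[a,0]}\times B\Gm$ this is the compatibility of traces with direct sums. It follows over $\cM^{[a,b]}\times B\Gm$ by Proposition~\ref{prop:res} and Lemma~\ref{lem:triv}.

Restriction to the closed substack $E\times_SE^\vee$ gives a map $\sG(E\oplus L)\to\sG(E)$ that commutes with $\sigma$. It equals $\rho$ followed by the Euler class $\un\vb{-L^\vee}\simeq\pi_{L^\vee,!}\un\to\un$. Applying the claim to $(E,L)$ and to $(E^\vee,L^\vee)$, we find
\[ c_1(L)\,\varepsilon(E\oplus L)=c_1(L^\vee)\,\varepsilon(E). \]
For the universal line bundle on $S\times B\Gm$, the class $c_1(L)$ is not a zero divisor. Cancelling it gives the stated formula.

By the splitting principle, the ratio $w$ of two solutions satisfies $w(E\oplus V)=w(E)$ for all vector bundles $V$. So $w=1$ by Lemma~\ref{lem:class}. For the additive law, $h=-1$. \qed

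\section{A multiplicative kernel}\label{sec:exp}

\subsection{Exponential sheaves}
Let $B=B\Gm\times B\Gm$, with tautological line bundles $L_1$ and $L_2$, and let $\Lambda\to B$ be the total space of $(L_1\otimes L_2)^{-1}$. For a stack $X$ over $B$, let $p:\Lambda_X\to X$ be the projection and $i$ the zero section.

As $\Lambda$ is a commutative group over $B$, the assignment $X\mapsto\D(\Lambda_X)$ is a three-functor formalism on stacks over $B$. Its tensor product is additive convolution. The subcategories $p^*\D(X)$ are stable under $f^*$ and $f_!$. They are ideals, since the external convolution of $p^*A$ and $\sF$ is $p^*(A\boxtimes p_!\sF)$. Localization of $\infty$-categories preserves finite products, so the Verdier quotients
\[ \bE(X)=\D(\Lambda_X)/p^*\D(X) \]
again form a three-functor formalism, and $i_!:\D\to\bE$ is a morphism of such. For a section $f$ of $\Lambda_X$, put $e(f)=f_!\un\in\bE(X)$. This commutes with inverse image and satisfies $e(0)=\un$ and $e(f)\otimes e(g)\simeq e(f+g)$.

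Let $X$ be a stack over one of the two factors of $B$, and $X'=X\times B\Gm$ its base change to $B$. Let $\kappa$ be the composite $\D(X)\to\D(X')\to\bE(X')$ of inverse image and $i_!$. As $X$ varies, this is a morphism of three-functor formalisms. Using $L_1\otimes L_2$ as the coordinate on $B\Gm$, we identify $\Lambda_{X'}$ with $X\times\quo{\A^1}$.

\begin{lem}\label{lem:kappa}
The functor $\kappa$ is an equivalence, with inverse $\lambda(\sF)=\pr_{X,!}(\sF\otimes\sJ)[-1]$.
\end{lem}
\begin{proof}
The functor $p^!$ is fully faithful and has the same image as $p^*$. So $R=\Fib(\id\to p^!p_!)$ identifies $\bE(X')$ with $\ker(p_!)$. By contraction, $\ker(p_!)=\ker(i^!)$. By localization, restriction $j^*$ to the open substack $X\subset X\times\quo{\A^1}$ is an equivalence from $\ker(i^!)$ to $\D(X)$. Since $j^*R\kappa(A)\simeq A\vb{\cO}[-1]$, the functor $\kappa$ is an equivalence. The last two formulas of \eqref{eq:J} show that $\lambda$ kills $p^*\D(X')$ and that $\lambda\kappa\simeq\id$.
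\end{proof}

\subsection{Kernels}
Let $\cK(S)$ be the $(\infty,2)$-category of kernels for $\bE$ over $S\times B$ \cite[\S\S4.1--4.2, Thm.~4.2.4]{HM}. Its objects are stacks locally of finite type over $S\times B$, and $\Hom(X,Y)=\bE(Y\times_{S\times B}X)$. It is symmetric monoidal and receives a symmetric monoidal functor from correspondences, on which $\Hom(\un,-)$ recovers $\bE$. These data are functorial in $S$ and in the formalism. We identify $\End(\un)$ with $\D(\quo{S})$ using $\kappa$ for the first factor of $B$.

Let $E_{(1)}$ and $E_{(2)}$ be the inverse images of $E(1)$ along the two projections $S\times B\to\quo{S}$. The functors $E\mapsto E_{(1)}$, twisted by $\tau$, and $E\mapsto E^\vee_{(2)}$ give symmetric monoidal functors
\[ \Phi,\Phi^\vee:\cC(S)\to\cK(S). \]
By Lemma~\ref{lem:kappa}, $\Hom(\un,\Phi)=\D^\tau$ and $\Hom(\un,\Phi^\vee)=\D^\vee$. The pairing is a section of $\Lambda$ over $E^\vee_{(2)}\times_{S\times B}E_{(1)}=\quo{E^\vee}\times_S\quo{E}$. Put
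\[ \sP_E=e(\ev):E_{(1)}\to E^\vee_{(2)},\qquad \sP'_E=e(-\ev):E^\vee_{(2)}\to E_{(1)}. \]
Note that $\sP_{E\oplus E'}\simeq\sP_E\otimes\sP_{E'}$.

\begin{lem}\label{lem:P}\leavevmode
\begin{enumerate}
\item The kernel $\sP_E$ induces the functor $\FT_E$.
\item It is invertible, and $\sP'_E\circ\sP_E\simeq\id\vb{-E(1)}$.
\item For every span $s$ there is a natural isomorphism $\sP_{E_1}\circ\Phi(s)\simeq\Phi^\vee(s)\circ\sP_{E_0}$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) The image of $\kappa\sF$ is represented by $(\pr_1,\ev)_!\pr_2^*\sF$ on $\quo{E^\vee}\times\quo{\A^1}$. Apply $\lambda$ and the projection formula.

(ii) By multiplicativity and base change, $\sP'_E\circ\sP_E$ is the inverse image of $\pr_{E,!}\,e(\ev)$ along the difference map $E_{(1)}\times E_{(1)}\to E_{(1)}$. By (i) for $E^\vee$ and \eqref{eq:khan}, $\pr_{E,!}\,e(\ev)\simeq\kappa(0_{E,!}\sL^E)$. So the composite is $\id\otimes\sL^E$. Theorem~\ref{thm:twist} and $\delta_{E(1)}$ give $\sL^E\simeq\un\vb{-E(1)}$. By symmetry the other composite is invertible too.

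(iii) The identity $\ev(\xi,gx)=\ev(g^\vee\xi,x)$ gives $\sP_{E_1}\circ g_!\simeq g^{\vee,*}\circ\sP_M$. In the same way $\sP'_M\circ f^\vee_!\simeq f^*\circ\sP'_{E_0}$. By (ii), the latter can be rewritten as $\sP_M\circ f^*\vb{T_f(1)}\simeq f^\vee_!\circ\sP_{E_0}$. Compose the two.
\end{proof}

\section{Proof of Theorem~\ref{thm:corr}}\label{sec:corr}

The theorem follows by applying $\Hom(\un,-)$ to the next statement. A vector bundle $V$ is an endomorphism of $0\in\cC(S)$. As such, it has $\Phi(V)=\pi_{V(1),!}\un\vb{V(1)}$, while $\Phi^\vee(V)$ is the $!$-direct image of the unit from $V^\vee[-1]$. The first is trivialized by the trace, and the second by derived invariance. By our conventions, both trivializations are symmetric monoidal in $V$ and functorial in $S$.

\begin{prop}\label{prop:main}
There is a symmetric monoidal isomorphism $\Phi\simeq\Phi^\vee$, compatible with base change, whose component at $E$ is isomorphic to $\sP_E$. On vector bundles $V\in\End(0)$ it matches the two trivializations.
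\end{prop}

\subsection{Universal spans have only scalar automorphisms}
For a presheaf $Y$, let $\sB(Y)=\Triv(\quo{Y})^\simeq$, an $E_\infty$-group under $\otimes$. For a span $s$ over $Y$, put $H=E_0\oplus E_1$ and $K_s=(f,g)_!\un\in\D(\quo{H})$. Under $\kappa$ we have $\Hom(\Phi E_0,\Phi E_1)=\D(\quo{H})$ and $\Phi(s)=K_s\vb{T_f(1)}$. Call $s$ \emph{rigid} if
\[ \Triv(\quo{Y})\to\D(\quo{H}),\qquad \ell\mapsto\ell\otimes K_s \]
is fully faithful. Identity spans are rigid over any base. Indeed, the functor is then $\Delta_!\pi^*$, and the diagonal $\Delta:\quo{E}\to\quo{(E\oplus E)}$ is the zero section of a derived vector bundle.

We will use the following fact about stable $\infty$-categories.
\begin{equation}\label{eq:fact}
\parbox{0.85\textwidth}{Factorizations $A\to A'\to A''$ of a fixed morphism $v$ are equivalent, via $C=\Cofib(A\to A')$, to pairs $(C,\ C\to\Cofib(v))$.}
\end{equation}

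Let $X_n$ be the presheaf of $n$-simplices of $\cC$.

\begin{lem}\label{lem:rigid}
Let $Y=X_n^l$. Fix $0\le a\le b\le n$ and a subset $I$ of the $l$ factors. The direct sum $s$, over the factors in $I$, of the universal edges from $a$ to $b$ is rigid.
\end{lem}
\begin{proof}
We may assume $a<b$. Let $W_\bullet$ be the Waldhausen construction, so that $W_m$ classifies chains $A_1\to\dots\to A_m$. The $Q$-construction is its edgewise subdivision, so $X_n=W_{2n+1}$.

Every face map lifts to a linear morphism $W_{m+1}\to W_m\times\cM$. For the inner faces this is \eqref{eq:fact}. For the outer faces, the forgotten data are $(A_{m+1},\,A_m\to A_{m+1})$ and $(A_1,\,A_{m+1}/A_1\to A_1[1])$. Hence the chosen edges are part of a linear morphism $Y\to X_1^I\times\cM^c$, for some $c$.

Taking the cofibre of $(f,g)$ identifies $X_1$ with the presheaf of cospans. So a point of $X_1^I$ consists of maps $d_{\nu\iota}:E_{\nu\iota}\to N_\iota$, for $\nu\in\{0,1\}$ and $\iota\in I$. With $N=\bigoplus N_\iota$ and $d:H\to N$ the total map, $K_s=d^*0_{N,!}\un$.

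A point of $\quo{H}$ consists of a point of $Y$, a line bundle $L$, and maps $x_{\nu\iota}:L\to E_{\nu\iota}$. Let $Y'$ be the power of $\cM$ that classifies the $N_\iota$, the $c$ auxiliary complexes, and further complexes $C_{\nu\iota}$. Let $N'\to Y'$ be the bundle $\bigoplus N_\iota$. Setting $C_{\nu\iota}=\Cofib(x_{\nu\iota})$ and recording the section $d(x)$ defines
\[ \mu:\quo{H}\to\quo{N'},\qquad\text{with}\quad K_s\simeq\mu^*0_{N',!}\un . \]
This morphism is linear. To see it, first forget the linear data of $Y$ over $X_1^I\times\cM^c$. Then apply \eqref{eq:fact} to each composite $L\to E_{\nu\iota}\to N_\iota$. Finally add the two resulting maps $L\to N_\iota$ for each $\iota$, which is again a linear morphism.

Let $\mu_0:\quo{H}\to\quo{Y'}$ be the composite of $\mu$ with the projection. Both $\mu_0^*$ and $\mu_0^*(-)\otimes K_s\simeq\mu^*0_{N',!}$ are fully faithful. So $-\otimes K_s$ is fully faithful on the image of $\mu_0^*$. By Lemma~\ref{lem:triv}, that image contains $\Triv(\quo{H})$, and $\Triv(\quo{Y})\simeq\Triv(\quo{H})$.
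\end{proof}

\subsection{Functoriality up to a cocycle}
Regard $\cC$, $\cK$ and $B\sB$ as presheaves of symmetric monoidal $\infty$-categories on $\Aff$, discarding the non-invertible $2$-morphisms of $\cK$. Consider the equalizer of the two functors $\cC\times B\sB\to\cK$ given by $(s,\ell)\mapsto\Phi(s)\otimes\ell$ and $(s,\ell)\mapsto\Phi^\vee(s)$. Its objects are bundles $E$ with an isomorphism $P:\Phi E\simeq\Phi^\vee E$. Let $\cQ$ be the full subcategory where $P\simeq\ell\otimes\sP_E$ for some $\ell\in\sB$. It is stable under base change and tensor product.

\begin{lem}\label{lem:section}
The space of symmetric monoidal sections of $\cQ\to\cC$ is contractible.
\end{lem}
\begin{proof}
Write $\cQ_n$ for the presheaf of $n$-simplices of $\cQ$. Since identity spans are rigid and $\sP_E$ is invertible, $\ell\mapsto\ell\otimes\sP_E$ identifies $\sB$ with the space of allowed $P$. The fibre of $\cQ_0\to X_0$ is the homotopy quotient of this space by $\sB$. So $\cQ_0\simeq X_0$.

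It follows that a lift to $\cQ_1$ of a span $s:Y\to X_1$ is an object $\ell\in\sB(Y)$ together with an isomorphism
\[ \ell\otimes\Phi(s)\simeq\sP_{E_1}^{-1}\circ\Phi^\vee(s)\circ\sP_{E_0}. \]
Such a lift always exists. Indeed, $X_1$ is the increasing union of the stacks of spans of amplitude in $[-m,m]$. Lemma~\ref{lem:P}(iii) gives lifts with $\ell=\un$ over these stacks. They are compatible up to homotopy, so they come from a lift over the sequential colimit $X_1$. If $s$ is rigid, the space of lifts is a nonempty fibre of a fully faithful map of spaces, hence contractible.

Presheaves of symmetric monoidal $\infty$-categories embed fully faithfully in diagrams of presheaves indexed by $\Delta^{\mathrm{op}}\times\mathrm{Fin}_*$. Here $\cC$ becomes $(n,l)\mapsto X_n^l$. By the end formula for natural transformations, the space of sections is a limit, over the morphisms $(n,l)\to(n',l')$, of the spaces of lifts of $X_n^l\to X_{n'}^{l'}$ to $\cQ_{n'}^{l'}$.

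By the Segal condition and $\cQ_0\simeq X_0$, each such space is a product of $n'l'$ spaces of lifts of maps $X_n^l\to X_1$. These maps classify spans of the kind treated in Lemma~\ref{lem:rigid}. So every term of the limit is contractible.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:main}}
Lemma~\ref{lem:section} provides a symmetric monoidal functor $\alpha:\cC\to B\sB$ and a symmetric monoidal isomorphism $\Phi\otimes\alpha\simeq\Phi^\vee$. As $B\sB$ is a groupoid, $\alpha$ factors through $BK$. It thus amounts to a map $K\to\sB$ of presheaves of $E_\infty$-groups on $\Aff$.

Restrict the isomorphism to $\Vect\subset\End_{\cC}(0)$. The trivializations of $\Phi(V)$ and $\Phi^\vee(V)$ then give a symmetric monoidal trivialization of $\alpha|_{\Vect}$. Since $K$ is the group completion of $\Vect$ on affines, it extends uniquely to a trivialization of $\alpha$. We obtain $\Phi\simeq\Phi^\vee$ on affines, normalized on vector bundles as required.

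For a stack $S$, the functor $\cK(S)\to\varprojlim_{T\to S}\cK(T)$ is fully faithful on the objects $\Phi E$ and $\Phi^\vee E$. This follows from Lemmas~\ref{lem:kappa} and \ref{lem:P}(ii) and descent. So the isomorphism is defined over $S$.

By rigidity of identity spans, its component at $E$ is $\ell_E\otimes\sP_E$ for some $\ell_E\in\sB(S)$. The component at $0$ is the unit. Naturality for the span $0\leftarrow0\to E$ therefore shows that $\ell_E$ becomes trivial on $E^\vee_{(2)}$. Restricting to the zero section gives $\ell_E\simeq\un$. \qed

\section{Proofs of Theorem~\ref{thm:gysin} and Corollary~\ref{cor:psi}}\label{sec:gysin}

Let $s$ be the span $E\leftarrow E'\to E$ with both legs $\phi$. The maps $t$ and $r$ come from $2$-morphisms $t:\Phi(s)\to\id$ and $r:\Phi^\vee(s)\to\id$ in $\cK(S)$. These are natural and compatible with direct sums. Transport $r$ along Proposition~\ref{prop:main} to get $t':\Phi(s)\to\id$. We will show that $t'=t$.

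Since $\Delta_!$ is fully faithful,
\[ \Map(\Phi(s),\id)\simeq\Map_{\D(\quo{E})}\big(d^*0_{N,!}\un\vb{-N(1)},\un\big). \]
Call $\phi$ \emph{simple} if $w\mapsto w\cdot t$ is an isomorphism from $\End(\un_{\quo{S}})$ to this space. The zero section $0\to N$ is simple, because $0_N^!\un\simeq\pi_{N,!}\un\simeq\un\vb{-N(1)}$. So is any split inclusion $C\to C\oplus N$, because $d$ is then linear.

\subsection{The split case}
First let $\phi$ be the zero section of $N\ge0$. Compose $s$ with the spans $(0\leftarrow N=N)$ before it and $(N=N\to0)$ after it. This turns $s$ into the identity of $0$, and turns $\id_N$ into the endomorphism $N\in\End(0)$. The $2$-morphisms become
\[ \bar t:\un\to\Phi(N),\qquad \bar r:\un\to\Phi^\vee(N). \]
By the definition of $\gamma_N$, $\bar t$ is the inverse of the trace. The map $\bar r$ is the restriction to the zero section of $\un\to0_{N^\vee,*}\un$. As $N^\vee\le0$, it is the isomorphism given by derived invariance for $N^\vee[-1]$.

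Comparing $\bar t$ and $\bar r$ through $\Phi(N)\simeq\Phi^\vee(N)$ gives a unit $w(N)\in\pi_0\Aut(\un_{\quo{S}})$. It is natural and multiplicative in direct sums. It equals $1$ on vector bundles by the normalization in Proposition~\ref{prop:main}. Lemma~\ref{lem:class} gives $w(N)=1$ for all $N\ge0$.

Thus $t$ and $t'$ have the same composite $\bar t$. Since $\phi$ is simple, $t'$ is a scalar multiple of $t$, and since $\bar t$ is invertible the scalar is $1$. Tensoring with the identity of $C$, we get $t'=t$ for every split inclusion $C\to C\oplus N$.

\subsection{The general case}
By naturality it suffices to work over the stack $Y$ of maps $d:E\to N$, with $E\in\cM^{[-m,m]}$, $N\in\cM^{[0,m]}$ and $m\ge1$. It is linear over $Y_0=\cM^{[-m,m]}\times\cM^{[0,m]}$.

The universal $\phi$ is simple. Indeed, let $N_0\to Y_0$ be the second universal bundle, and define
\[ \mu:\quo{E}\to\quo{N_0},\qquad (d,\ x:L\to E)\mapsto(\Cofib(x),\,N,\,dx). \]
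This is linear by \eqref{eq:fact}, and $t$ corresponds to $\mu^*\gamma_{N_0}$. So the mapping space is freely generated by $t$ over $\End(\un_{\quo{Y_0}})\simeq\End(\un_{\quo{E}})\simeq\End(\un_{\quo{Y}})$. Hence $t'=w\cdot t$ for some $w\in\pi_0\End(\un_{\quo{Y}})$.

The split family $Y_0\to Y$, $(C,N)\mapsto(C\oplus N\to N)$, is an $\A^1$-equivalence. This is because its composite with $Y\to Y_0$ has the homotopy inverse $(C,N)\mapsto(C\oplus N[-1],N)$, by \eqref{eq:cancel}. The split family is simple and satisfies $t'=t$, so $w$ restricts to $1$ on it. By Lemma~\ref{lem:triv}, $w=1$. This proves Theorem~\ref{thm:gysin}. \qed

\subsection{Proof of Corollary~\ref{cor:psi}}\label{ssec:psi}
Base change along $\Spec k\to B$. This trivializes $\Lambda$, and turns $E_{(1)}$ and $E^\vee_{(2)}$ into $E$ and $E^\vee$. The character $\psi$ is a morphism of commutative algebras $\A^1\to\Spec k$ in the category of kernels for $\D$. So $\sF\mapsto p_!(\sF\otimes\psi)$ is a morphism of three-functor formalisms $\D(-\times\A^1)\to\D$.

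This morphism kills $p^*\D$, so it factors through $\bE$. It is left inverse to $i_!$ and sends $e(f)$ to $f^*\psi$. The induced functor on categories of kernels therefore carries $\sP_E$ to the kernel of $\FT^\psi_E$, and $\sP'_E$ to that of $[-1]^*\FT^\psi_{E^\vee}$. It also preserves correspondences, Thom twists, $t$ and $r$. Apply it to Lemma~\ref{lem:P}(ii), Proposition~\ref{prop:main} and the equality $t'=t$. \qed

\appendix
\section{Characteristic classes}\label{sec:classes}

\begin{lem}\label{lem:class}
Let $X$ be $\Spec k$ or $B\Gm$. Let $w(E)\in\pi_0\Aut(\un_{S\times X})$ be a natural family, defined for all $E\in\DVect(S)$ or for all $E\ge0$. Suppose that $w(0)=1$ and that $w(E\oplus V)=w(E)$ for all vector bundles $V$. Then $w=1$.
\end{lem}
\begin{proof}
By Proposition~\ref{prop:res}, it suffices to treat the universal complex on $\cM^{[0,1]}$. The proof of that proposition with $b=1$ shows that $\cM^{[0,1]}$ is $\A^1$-equivalent to the colimit of the $Z_n$. It also shows that $V\mapsto V[1]\oplus\cO^n$ is an $\A^1$-equivalence $\Vect\to Z_n$, under which the transition maps become $V\mapsto V\oplus\cO$. By \eqref{eq:cancel},
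\[ w(V[1]\oplus\cO^n)=w(V[1])=w(V[1]\oplus V)=w(0)=1 . \]
So $w$ is trivial on each $Z_n$. By the Milnor sequence, it remains to see that the maps
\[ \pi_1\End(\un_{B\mathrm{GL}_{n+1}\times X})\to\pi_1\End(\un_{B\mathrm{GL}_n\times X}) \]
are surjective.

If $\D$ is oriented, this holds because the cohomology of $B\mathrm{GL}_n\times X$ consists of power series in the Chern classes. In general, consider the presheaves $U\mapsto\Map(\un,\un\vb{\cO^m})$ on smooth $k$-schemes, with mapping spaces taken in $\D(U\times X)$. By descent, homotopy invariance and purity, they form a motivic spectrum. The groups above are its cohomology groups on $B\mathrm{GL}_{n+1}$ and $B\mathrm{GL}_n$. By a theorem of Kleen \cite{Kl}, the map $\Sigma^\infty_+B\mathrm{GL}_n\to\Sigma^\infty_+B\mathrm{GL}_{n+1}$ is a split monomorphism of motivic spectra over any base scheme. Surjectivity follows.
\end{proof}

Kleen's theorem is needed only for Theorem~\ref{thm:gysin}, and its analogue in Corollary~\ref{cor:psi}, when $\D$ is not oriented.

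\begin{thebibliography}{CHS}
\bibitem[BH]{BH} T.~Bachmann, M.~Hoyois, \emph{Norms in motivic homotopy theory}, Ast\'erisque 425 (2021).
\bibitem[BR]{BR} C.~Barwick, J.~Rognes, \emph{On the Q construction for exact $\infty$-categories}, arXiv:1301.4725.
\bibitem[Bl]{Bl} A.~Blanc, \emph{Topological K-theory of complex noncommutative spaces}, Compos. Math. 152 (2016).
\bibitem[CHS]{CHS} R.~Cass, T.~van den Hove, J.~Scholbach, \emph{Exponential motives on the affine Grassmannian}, arXiv:2603.23435.
\bibitem[FK]{FK} T.~Feng, A.~A.~Khan, \emph{Modularity of higher theta series II: Chow group of the generic fiber}, arXiv:2403.19711.
\bibitem[FYZ]{FYZ} T.~Feng, Z.~Yun, W.~Zhang, \emph{Modularity of higher theta series I: cohomology of the generic fiber}, arXiv:2308.10979.
\bibitem[Fi]{Fi} W.~Fisher, \emph{Exchange theorems and coherent duality in six functors}, arXiv:2607.12123.
\bibitem[GP]{GP} M.~Gallauer, S.~Pepin Lehalleur, \emph{Exponentiation of coefficient systems and exponential motives}, arXiv:2211.17247.
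\bibitem[HS]{HS} F.~Hebestreit, W.~Steimle, \emph{Stable moduli spaces of hermitian forms}, arXiv:2103.13911.
\bibitem[HM]{HM} C.~Heyer, L.~Mann, \emph{6-functor formalisms and smooth representations}, arXiv:2410.13038.
\bibitem[Kh]{Kh} A.~A.~Khan, \emph{The derived homogeneous Fourier transform}, arXiv:2311.13270, version of September 2024.
\bibitem[KhV]{KhV} A.~A.~Khan, \emph{Virtual fundamental classes of derived stacks I}, arXiv:1909.01332.
\bibitem[Kl]{Kl} V.~Kleen, \emph{A motivic Snaith decomposition}, arXiv:1812.02352.
\bibitem[La]{La} G.~Laumon, \emph{Transformation de Fourier homog\`ene}, Bull. Soc. Math. France 131 (2003).
\bibitem[MV]{MV} F.~Morel, V.~Voevodsky, \emph{$\A^1$-homotopy theory of schemes}, Publ. Math. IH\'ES 90 (1999).
\bibitem[Ro]{Ro} O.~R\"ondigs, \emph{Theta characteristics and stable homotopy types of curves}, Q. J. Math. 61 (2010).
\bibitem[TV]{TV} B.~To\"en, M.~Vaqui\'e, \emph{Moduli of objects in dg-categories}, Ann. Sci. \'Ec. Norm. Sup\'er. 40 (2007).
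\bibitem[Wa]{Wa} J.~Wang, \emph{A new Fourier transform}, arXiv:1402.5555.
\bibitem[Zh]{Zh} T.~Zhou, \emph{A motivic derived Fourier transform}, arXiv:2608.22501.
\end{thebibliography}

\end{document}
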